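\documentclass[11pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{enumitem}
\setlist[enumerate]{label=\roman*),itemsep=0pt}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{obs}[thm]{Observation}

\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}

\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\bu}{\boldsymbol{u}}
\newcommand{\bv}{\boldsymbol{v}}
\newcommand{\bz}{\boldsymbol{z}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Aj}{\mathcal{A}_1}
\newcommand{\Ad}{\mathcal{A}_2}
\newcommand{\Er}{\mathrm{E}}
\newcommand{\Rr}{\mathrm{R}}
\newcommand{\id}{\mathrm{id}}

\begin{document}

\title{Complexity and morphic structure\\ of generalized pseudostandard words}
\author{Claude}
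\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Generalized pseudostandard words are produced by iterated pseudopalindromic closure, where the
involutive antimorphism may change at every step. We prove that their factor complexity is at most
linear, and we find the optimal constant for every alphabet and every group of admissible
symmetries. On two letters we get $\Cc(m)<6m$, as conjectured by Dvo\v r\'akov\'a and Florian; on
three letters the optimal constant is $66$. We extend Justin's formula to all alphabets and all
involutive antimorphisms by means of a finite automaton. We deduce that a generalized pseudostandard
word is morphic if and only if it has an eventually periodic directive bi-sequence. Finally, we
determine the binary generalized pseudostandard words fixed by primitive morphisms. This answers a
question of Ambro\v z, Mas\'akov\'a and Pelantov\'a, and disproves a conjecture of
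Dvo\v r\'akov\'a and Velk\'a.
\end{abstract}

\section{Introduction}

Generalized pseudostandard words are infinite words built by repeatedly appending a letter and
completing the result to a symmetric word. Here a word $w$ is symmetric if $\vartheta(w)=w$ for an
involutive antimorphism $\vartheta$. The alphabet $\{0,1\}$ has two such antimorphisms: the reversal
$\Rr$, which fixes palindromes, and the map $\Er$, which also exchanges the two letters and fixes
antipalindromes. Start, for instance, with the word $0$, always append the letter $1$, and complete
alternately to the shortest antipalindrome and to the shortest palindrome:
\[
0\mapsto 01\mapsto 0110\mapsto 01101001\mapsto 0110100110010110\mapsto\cdots
\]
The limit is the Thue--Morse word. The sequence $\Delta$ of appended letters and the sequence
$\Theta$ of antimorphisms form the directive bi-sequence of the resulting word $\bu(\Delta,\Theta)$.

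If only $\Rr$ is used, one obtains the standard Sturmian and episturmian words~\cite{dL,DJP}. Their
theory rests on three facts. On $d$ letters they have at most $(d-1)m+1$ factors of length $m$. The
closure can be replaced by a composition of morphisms, thanks to Justin's formula~\cite{Justin}. And
periodicity of the directive sequence corresponds to generation by a morphism.

The general construction is due to de Luca and De Luca~\cite{dLDL}, and much less is known about it.
For two letters, Blondin Mass\'e, Paquin, Tremblay and Vuillon~\cite{BPTV} found a normal form of the
directive bi-sequence and a version of Justin's formula. They conjectured that the factor complexity
satisfies $\Cc(m)\leq 4m$ for large $m$. Dvo\v r\'akov\'a and Florian~\cite{DFc} refuted this and
conjectured $\Cc(m)<6m$ instead. They also characterized the periodic words on two and three
letters~\cite{DFp}. Normalization on three letters is treated in~\cite{FVD}, and Jajcayov\'a,
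Pelantov\'a and Starosta~\cite{JPS} decided which generalized Thue--Morse words arise by closure. We
know of no earlier linear bound on the complexity of the whole class, even on two letters.

Morphisms are the other main source of words with long symmetric factors. Hof, Knill and
Simon~\cite{HKS} introduced for this purpose the class $\Pc$, and Ambro\v z, Mas\'akov\'a and
Pelantov\'a~\cite{AMP} its antipalindromic counterparts $\Aj$ and $\Ad$. Dvo\v r\'akov\'a and
Velk\'a~\cite{DV} conjectured that, apart from periodic and standard Sturmian words, the only binary
fixed points of primitive morphisms obtained by closure are those of
\begin{equation}\label{eq:phik}
\varphi_k:\quad 0\mapsto 0(110)^k,\quad 1\mapsto 1(001)^k,\qquad k\geq1.
\end{equation}
The first question at the end of~\cite{AMP} asks whether further morphisms from $\Aj$ or $\Ad$ have
such fixed points.

We extend the three facts above to all generalized pseudostandard words, and we answer this question.
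More precisely, we show the following.
\begin{itemize}
\item
  On $d\geq2$ letters, $\Cc(m)<d!\,(d\,i_d-1)\,m$ for all $m\geq 1$, where $i_d$ is the number of
  involutive antimorphisms. The constant equals $6$, $66$, $936$ for $d=2,3,4$, and it is optimal.
  We also find the optimal constant when the antimorphisms are taken from a given group
  (Theorems~\ref{thm:upper} and~\ref{thm:lower}).
\item
  A finite automaton translates any directive bi-sequence into a sequence of morphisms producing the
  same word (Theorem~\ref{thm:justin}). No normalization is required.
\item
  A generalized pseudostandard word is morphic if and only if it has an eventually periodic directive
  bi-sequence (Theorem~\ref{thm:morphic}).
\item
  Up to the exchange of letters, and apart from periodic and standard Sturmian words, the binary
  fixed points of primitive morphisms obtained by closure are exactly the words
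  $\bu(01^\infty,\Theta)$, where $\Theta$ is purely periodic and starts with $\Rr\Er\Rr$
  (Theorem~\ref{thm:fixed}).
\end{itemize}

Section~\ref{sec:prelim} fixes the notation and lists the results we quote. Section~\ref{sec:step}
rewrites one step of the construction as a closure on the left, which is the common tool of all the
proofs. The theorems on complexity are stated in Section~\ref{sec:complexity}, where the upper bound
is proved. The longer proof of optimality takes Section~\ref{sec:lower}. Section~\ref{sec:justin}
deals with the automaton and with morphic words, and Section~\ref{sec:fixed} with binary fixed points.
We close with some questions.

\section{Preliminaries}\label{sec:prelim}

\subsection{Finite words}

Throughout, $A$ is an alphabet with $d\geq 2$ letters, $A^*$ is the free monoid over $A$, and
$\varepsilon$ is the empty word. If $w=px$, we write $x=p^{-1}w$. If $w=pxs$, we say that $x$ occurs
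in $w$ at \emph{offset} $|p|$. A word has \emph{period} $\rho\geq1$ if any two of its letters at
distance $\rho$ are equal. The following fact will be used several times.

\begin{obs}\label{obs:period}
  If a prefix and a suffix of a word $w$ both have period $\rho$ and overlap in at least $\rho$
  letters, then $w$ has period $\rho$.
\end{obs}

A map $g:A^*\to A^*$ is an \emph{antimorphism} if $g(xy)=g(y)g(x)$ for all $x,y$. By a
\emph{symmetry} we mean a morphism or an antimorphism of $A^*$ which permutes the letters. Symmetries
preserve periods. We fix a group $G$ of symmetries generated by a non-empty set of involutive
antimorphisms, and we put
\[
H=\{\text{morphisms in }G\},\qquad I=\{\text{involutive antimorphisms in }G\}.
\]
One may always take for $G$ the group of all symmetries. Then $\#H=d!$, and $\#I=i_d$ is the number of
permutations $\tau$ of $A$ with $\tau^2=\id$.

For $\vartheta\in I$, a word $w$ with $\vartheta(w)=w$ is a \emph{$\vartheta$-palindrome}. It is
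called a \emph{pseudopalindrome} when $\vartheta$ is not specified. The \emph{closure} $x^\vartheta$
is the shortest $\vartheta$-palindrome with prefix $x$. If $x=zs$, where $s$ is the longest, possibly
empty, $\vartheta$-palindromic suffix of $x$, then $x^\vartheta=zs\vartheta(z)$, see~\cite{dLDL}.

\subsection{Infinite words}

The set of factors of an infinite word $\bu$ is denoted by $\Lc(\bu)$, and the number of its factors
of length $m$ by $\Cc(m)$. A factor $x$ is \emph{right special} if $xa\in\Lc(\bu)$ for at least two
letters $a$; \emph{left special} factors are defined symmetrically. The word $\bu$ is
\emph{aperiodic} if it is not eventually periodic, and \emph{uniformly recurrent} if each factor
recurs with bounded gaps. A uniformly recurrent word is aperiodic or purely periodic.

A word is \emph{morphic} if it is a morphic image of an infinite fixed point
$\lim_n\varphi^n(a)$, where $\varphi$ is a morphism and $a$ is a letter. It is \emph{primitive
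morphic} if it is a letter-to-letter image of a fixed point of a primitive morphism.

Let $x$ be a non-empty prefix of a uniformly recurrent word $\bu$. A factor reaching from the
beginning of an occurrence of $x$ to the end of the next one is a \emph{complete return word} of $x$.
Number these words by their first appearance. The numbers of the successive complete return words in
$\bu$ form the \emph{derived word} of $\bu$ with respect to $x$.

\begin{prop}[\cite{Du13,Du98,DHS}]\label{p:durand}
  Let $\bu$ be a uniformly recurrent morphic word. Then
  \begin{enumerate}
  \item $\bu$ is primitive morphic;
  \item $\bu$ has finitely many distinct derived words with respect to its prefixes;
  \item if $\bu$ is aperiodic, there is $K$ such that the distance between consecutive occurrences of
    any non-empty factor $x$ lies between $|x|/K$ and $K|x|$.
  \end{enumerate}
\end{prop}

A word is \emph{Sturmian} if $\Cc(m)=m+1$ for all $m$, and \emph{standard Sturmian} if moreover all
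its prefixes are left special~\cite{Lothaire}. The next two facts are needed only in
Section~\ref{sec:fixed}.

\begin{prop}[\cite{Cassaigne,LP}]\label{p:binary}
  Let $\bu$ be an aperiodic binary word.
  \begin{enumerate}
  \item If $\bu$ is a morphic image of a Sturmian word, then it has exactly one right special factor
    of each sufficiently large length.
  \item If $\bu$ is fixed by a primitive morphism $\varphi$, then there are primitive morphisms
    $\varphi_L,\varphi_R$ (the extreme conjugates of $\varphi$) and a word $q$ such that
    $\varphi_R(x)q=q\varphi_L(x)\in\Lc(\bu)$ for all $x\in\Lc(\bu)$. The words $\varphi_L(0)$,
    $\varphi_L(1)$ have different first letters, and the words $\varphi_R(0)$, $\varphi_R(1)$ have
    different last letters.
  \end{enumerate}
\end{prop}

\subsection{Generalized pseudostandard words}

\begin{df}[\cite{dLDL}]
  Let $\Delta=\delta_1\delta_2\cdots$ be a sequence of letters and
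  $\Theta=\vartheta_1\vartheta_2\cdots$ a sequence of elements of $I$. Put
  \[
  w_0=\varepsilon,\qquad w_{n+1}=(w_n\delta_{n+1})^{\vartheta_{n+1}}.
  \]
  The limit $\bu(\Delta,\Theta)$ of the words $w_n$ is a \emph{generalized pseudostandard word} (over
  $G$) with the \emph{directive bi-sequence} $(\Delta,\Theta)$.
\end{df}

We fix an arbitrary $\vartheta_0\in I$, so that $\vartheta_n(w_n)=w_n$ for all $n\geq0$. The aperiodic
binary words $\bu(\Delta,\Rr^\infty)$ are exactly the standard Sturmian words~\cite{dL}. The following
properties are well known, see e.g.~\cite{DFp}.

\begin{lem}\label{lem:recurrent}
  The word $\bu=\bu(\Delta,\Theta)$ is uniformly recurrent, and $\Lc(\bu)$ is closed under the group
  $G'$ generated by the antimorphisms which occur in $\Theta$ infinitely often.
\end{lem}

\begin{proof}
  The second claim holds because each factor lies in $w_n$ for all large $n$. Given a factor $x$,
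  choose $k$ such that $w_k$ contains all $G'$-images of $x$ and $\vartheta_n\in G'$ for $n>k$. The
  word $w_{n+1}$ starts with $w_n$, ends with $\vartheta_{n+1}(w_n)$, and has length at most
  $2|w_n|+2$. By induction, each $w_n$ with $n\geq k$ starts and ends with a $G'$-image of $w_k$, and
  it is covered by such images up to gaps of at most two letters. Each of these images contains $x$.
\end{proof}

\section{Closure on the left}\label{sec:step}

The end of $w_n$ changes with the antimorphism $\vartheta_n$, while its beginning does not. It is
therefore convenient to perform the closure at the beginning.

\begin{df}
  The elements of $T=I\times A$ are called \emph{types}, and $r=\#T=d\,\#I$. For $t=(\eta,c)\in T$
  and $w\in A^*$, let $s_t(w)$ be the longest $\eta$-palindromic prefix of $cw$, and let
  \[
  B_t(w)=y_t(w)\,w
  \]
  be the shortest $\eta$-palindrome with suffix $cw$.
\end{df}

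If $cw=s_t(w)z$, then $B_t(w)=\eta(z)s_t(w)z$. The word $y_t(w)$ ends with $c$, and
\begin{equation}\label{eq:length}
  |y_t(w)|=|w|+2-|s_t(w)|.
\end{equation}

\begin{lem}\label{lem:growth}
  Let $t=(\eta,c)$ and $w,x\in A^*$.
  \begin{enumerate}
  \item If $s_t(wx)=s_t(w)$, then $y_t(wx)=\eta(x)y_t(w)$.
  \item Otherwise $s_t(wx)=cq\eta(c)$ for an $\eta$-palindromic prefix $q$ of $wx$ with
    $|w|\leq|q|<|wx|$, and $y_t(wx)=\eta(q^{-1}wx)$.
  \end{enumerate}
\end{lem}

\begin{proof}
  In the first case the formula for $B_t$ gives $B_t(wx)=\eta(x)B_t(w)x$. In the second case
  $|s_t(wx)|\geq|w|+2$, so $s_t(wx)$ has the stated form. Writing $wx=q\eta(c)z$, we get
  $B_t(wx)=\eta(z)cwx$, and $\eta(z)c=\eta(q^{-1}wx)$.
\end{proof}

Consider the step from $w_n$ to $w_{n+1}$. We define its \emph{type} to be
\[
t_n=(\eta_n,c_n)=\big(\vartheta_n\vartheta_{n+1}\vartheta_n,\ \vartheta_n(\delta_{n+1})\big).
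\]
For given $\vartheta_n$, the type determines the pair $(\delta_{n+1},\vartheta_{n+1})$, and every type
is possible. The map $\vartheta_n$ sends the $\vartheta_{n+1}$-palindromes with prefix
$w_n\delta_{n+1}$ bijectively onto the $\eta_n$-palindromes with suffix $c_nw_n$. Hence
\begin{equation}\label{eq:step}
  w_{n+1}=\vartheta_n\big(B_{t_n}(w_n)\big)=w_n\,\vartheta_n\big(y_{t_n}(w_n)\big).
\end{equation}
Since $\eta_n$ fixes $B_{t_n}(w_n)$, the word $w_{n+1}$ is also its image under
$\vartheta_n\eta_n\in H$. Steps which keep the antimorphism behave as in the episturmian case,
cf.~\cite{dLDL,BLLZ}.

\begin{lem}\label{lem:steady}
  Let $\vartheta_n=\vartheta_{n+1}=\theta$, so that $t_n=(\theta,c)$, and put
  $y_a=y_{(\theta,a)}(w_n)$ for $a\in A$. Then $w_{n+1}=y_cw_n$ and
  \[
  y_{(\theta,c)}(w_{n+1})=y_c,\qquad y_{(\theta,a)}(w_{n+1})=y_cy_a\quad\text{for }a\neq c.
  \]
\end{lem}

\begin{proof}
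  By~\eqref{eq:step}, $w_{n+1}=y_cw_n=w_n\theta(y_c)$. By minimality of the closure, the only
  $\theta$-palindromic prefix $q$ with $|w_n|\leq|q|<|w_{n+1}|$ is $w_n$, and it is followed by
  $\theta(c)$. So case (ii) of Lemma~\ref{lem:growth} applies to $(\theta,c)$, with $q=w_n$, and case
  (i) applies to $(\theta,a)$ for $a\neq c$.
\end{proof}

\section{Factor complexity of generalized pseudostandard words}\label{sec:complexity}

We can now state the first two main results. Put
\[
\kappa(G)=\#H\,(r-1)=\#H\,(d\,\#I-1).
\]

\begin{thm}\label{thm:upper}
  Every generalized pseudostandard word over $G$ satisfies
  \[
  \Cc(m)\leq\kappa(G)(m-1)+d^2\,\#H\qquad\text{for all }m\geq1.
  \]
  Every generalized pseudostandard word on $d$ letters satisfies $\Cc(m)<d!\,(d\,i_d-1)\,m$ for all
  $m\geq1$. For $d=2$ we have $\Cc(m)\leq 6m-2$.
\end{thm}

\begin{thm}\label{thm:lower}
  For every $G$ there is a generalized pseudostandard word over $G$ with
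  $\limsup_{m\to\infty}\Cc(m)/m=\kappa(G)$.
\end{thm}

For the proof of Theorem~\ref{thm:upper} we need two lemmas. Let $P_j$ be the prefix of
$\bu=\bu(\Delta,\Theta)$ of length $j$, and let
\[
U_j=\{\text{non-empty suffixes of the words }y_t(P_i)\ :\ t\in T,\ 0\leq i\leq j\}.
\]

\begin{lem}\label{lem:cover}
  Every factor of $\bu$ of length $m\geq 1$ is a prefix of $h(y\bu)$ for some $h\in H$ and
  $y\in U_{m-1}$. Consequently, $\Cc(m)\leq\#H\cdot\#U_{m-1}$.
\end{lem}

\begin{proof}
  The set of words of length $m$ of the required form is $H$-invariant. We show by induction on $n$
  that it contains all factors of $w_n$ of length $m$. This is trivial for $n=0$. Put $w=w_n$,
  $t=t_n=(\eta,c)$, $s=s_t(w)$ and $B=B_t(w)$. As $w_{n+1}$ is an $H$-image of $B$, it is enough to
  treat a factor $x$ of $B$ of length $m$.

  The prefix $\eta(w)=\eta\vartheta_n(w)$ and the suffix $w$ of $B$ are $H$-images of $w$. So we may
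  assume that $x$ lies in neither of them. Then $x$ is a prefix of $yw$ for a non-empty suffix $y$ of
  $y_t(w)$, and its offset $|y_t(w)|-|y|$ is at least $|w|+1-m$. By~\eqref{eq:length},
  \[
  1\leq|y|\leq m+1-|s|.
  \]
  If $|w|\leq m-1$, then $y\in U_{m-1}$ by definition. Let $|w|>m-1$. Since $|s|\leq m$, we have
  $s_t(P_{m-1})=s$. By Lemma~\ref{lem:growth} and~\eqref{eq:length}, $y_t(P_{m-1})$ is the suffix of
  $y_t(w)$ of length $m+1-|s|$. Thus $y\in U_{m-1}$ again.
\end{proof}

\begin{lem}\label{lem:count}
  For every $j\geq1$ we have $\#U_j\leq\#U_{j-1}+r-1$.
\end{lem}

\begin{proof}
  By Lemma~\ref{lem:growth}, the word $y_t(P_j)$ is either a single letter or $y_t(P_{j-1})$ with one
  letter prepended. Hence only the $r$ words $y_t(P_j)$ can lie in $U_j\setminus U_{j-1}$. We show
  that one of them belongs to $U_{j-1}$.

  Let $|w_n|<j\leq|w_{n+1}|$, and write $w=w_n$, $W=w_{n+1}$, $\theta=\vartheta_n$,
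  $\delta=\delta_{n+1}$, $c=\theta(\delta)$. Consider the type $t=(\theta,c)$. The word $cw\delta$ is
  a $\theta$-palindromic prefix of $cP_j$. By Lemma~\ref{lem:growth},
  $y_t(P_j)=\theta(q^{-1}P_j)$, where $q$ is a $\theta$-palindrome, $|q|\geq|w|$, and $q\delta$ is a
  prefix of $P_j$.

  We claim that $q^{-1}P_j$ is a prefix of $w^{-1}W$. This is clear if $q=w$. Otherwise put
  $\rho=|q|-|w|\geq1$. As $w$ and $q$ are $\theta$-palindromes, $w\delta$ is both a prefix and a suffix
  of $q\delta$. So the prefix $q\delta$ of $W$ has period $\rho$, and so has the suffix
  $\vartheta_{n+1}(q)$ of $W$. Since $|W|\leq2|w|+2$, they overlap in
  \[
  2|q|+1-|W|\geq2\rho-1\geq\rho
  \]
  letters. By Observation~\ref{obs:period}, $W$ has period $\rho$, and the claim follows.

  Therefore $y_t(P_j)$ is a suffix of $\theta(w^{-1}W)=y_{t_n}(w)$. As $|w|\leq j-1$, it lies in
  $U_{j-1}$.
\end{proof}

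\begin{proof}[Proof of Theorem~\ref{thm:upper}]
  The word $y_{(\eta,c)}(\varepsilon)$ equals $c$ if $\eta(c)=c$, and $\eta(c)c$ otherwise. Thus
  $\#U_0\leq d+d(d-1)=d^2$, and the first bound follows from Lemmas~\ref{lem:cover}
  and~\ref{lem:count}.

  Let $G$ be the group of all symmetries. If $d\geq3$, then $i_d\geq1+\binom d2\geq d+1$. Hence
  $r-1>d^2$ and $\Cc(m)<\kappa(G)m$. If $d=2$, we may assume that $\bu$ starts with $0$. Then
  $U_0=\{0,1,01,10\}$ and
  \[
  y_{(\Rr,0)}(0)=0,\quad y_{(\Rr,1)}(0)=01,\quad y_{(\Er,0)}(0)=110,\quad y_{(\Er,1)}(0)=1.
  \]
  So $\#U_1=5$, and $\Cc(m)\leq2\big(5+3(m-2)\big)=6m-2$ for $m\geq2$. Finally, $\Cc(1)\leq2$.
\end{proof}

\section{Proof of Theorem~\ref{thm:lower}}\label{sec:lower}

We first steer the construction towards a periodic word without symmetries in $H$. One type of step
continues this periodic word, and each of the other $r-1$ types breaks the period in its own
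recognizable way. We then use each of these types once.

\begin{lem}\label{lem:rigid}
  Every finite initial part of a directive bi-sequence can be continued so that, for all large $n$,
  we have $\vartheta_n=\theta$ and $t_n=t^*=(\theta,c^*)$ with fixed $\theta$ and $c^*$, and the
  resulting word $\bv=v_1v_2\cdots$ has the following properties. It contains all letters, it has a
  period $\ell\geq2$, and $v_\ell=c^*$. Moreover, with indices read modulo $\ell$,
  \begin{equation}\label{eq:rigid}
    \text{if $h\in H$, $a\in\Z$ and $v_{i+a}=h(v_i)$ for all $i$, then $h=\id$ and $\ell\mid a$.}
  \end{equation}
\end{lem}

\begin{proof}
  Continue until the current word $w=w_n$ contains all letters, and put $\theta=\vartheta_n$. Choose
  letters $b\neq c^*$ and put $y=y_{(\theta,b)}(w)$, $k=|y|$. Make five steps of type $(\theta,b)$,
  and then only steps of type $t^*$. By Lemma~\ref{lem:steady}, the five steps lead to $w'=y^5w$,
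  which has period $k$, and $\bv=x^\infty$ with $x=y_{t^*}(w')=y^5y_{t^*}(w)$. For $\ell=|x|$ we have
  $5k+1\leq\ell\leq|w'|+2$, and so $|w'|-k\geq\ell/2$.

  Let $D=\{i\in\Z/\ell\Z: v_i\neq v_{i+k}\}$. Since $v_\ell=c^*$ and $v_k=b$, we have $0\in D$. Since
  $w'$ is a prefix of $\bv$, no integer in $[1,\ell/2]$ represents an element of $D$. Under the
  assumption of~\eqref{eq:rigid}, $D+a=D$. Thus both $a$ and $-a$ lie in $D$, which forces
  $\ell\mid a$. Then $h$ fixes all letters.
\end{proof}

We keep $\bv$, $\ell$ and $t^*$ as in Lemma~\ref{lem:rigid}. Put $T'=T\setminus\{t^*\}$ and
\[
M_t=B_t(v_1\cdots v_{4\ell})\qquad\text{for }t\in T'.
\]
Note that $|M_t|\leq8\ell+2\leq9\ell$. We call the words $g(M_t)$, $g\in G$, the \emph{$t$-markers}.
As $M_t$ is a pseudopalindrome, each of them has the form $h(M_t)$ with $h\in H$.

\begin{lem}\label{lem:marker}
  Let $t,t'\in T'$, and let $w$ be a prefix of $\bv$ with $|w|\geq4\ell$.
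  \begin{enumerate}
  \item The word $s_t=s_t(w)$ does not depend on $w$. In particular, $M_t$ is a central factor of
    $B_t(w)$.
  \item No $t$-marker is a factor of $\bv$.
  \item If $h\in H$ and $h(M_t)$ occurs in $B_{t'}(w)$, then $h=\id$, $t=t'$, and the occurrence is
    the central one.
  \end{enumerate}
\end{lem}

\begin{proof}
  Let $t=(\eta,c)$. Suppose that $cq\eta(c)$ is an $\eta$-palindromic prefix of $c\bv$ with
  $|q|\geq\ell$. The language of $\bv$ is closed under $\theta$, so $\theta\eta(q)=\theta(q)$ is a
  factor of $\bv$. Both $\bv$ and $\theta\eta(\bv)$ have period $\ell$, and~\eqref{eq:rigid} gives
  $\eta=\theta$. Then $cq=\theta\big(q\theta(c)\big)$ is a factor of $\bv$, whence $c=v_\ell=c^*$.
  This contradicts $t\neq t^*$. Therefore
  \begin{equation}\label{eq:short}
    \text{every $\eta$-palindromic prefix of $c\bv$ has length at most $\ell+1$,}
  \end{equation}
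  and (i) follows.

  As $w$ grows, the words $B_t(w)$ extend to a two-sided word $\bz_t$ with
  \[
  \bz_t(0)=c,\qquad \bz_t(i)=v_i\ \ (i\geq1),\qquad
  \bz_t(|s_t|-1-i)=\eta\big(\bz_t(i)\big)\ \ (i\in\Z).
  \]
  It has period $\ell$ on $[1,\infty)$ and on $(-\infty,-2]$. It is not periodic. Indeed, otherwise it
  would have period $\ell$, and $c\bv$ would have an $\eta$-palindromic prefix of length
  $|s_t|+2\ell$, contrary to~\eqref{eq:short}. So $\bz_t$ has a \emph{break}, that is, an index $i$
  with $\bz_t(i)\neq\bz_t(i+\ell)$, and all its breaks lie in $[-\ell-1,0]$. The factor $M_t$ covers
  the interval $[-3\ell,4\ell]$. Hence it does not have period $\ell$, which proves (ii).

  In (iii), let $t'=(\eta',c')$. There is $a\in\Z$ such that
  \begin{equation}\label{eq:shift}
    \bz_{t'}(i+a)=h\big(\bz_t(i)\big)
  \end{equation}
  for $i\in[-3\ell,4\ell]$. A break $i$ of $\bz_t$ gives a break $i+a$ of $\bz_{t'}$, so
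  $|a|\leq\ell+1$. Both sides of~\eqref{eq:shift} therefore have period $\ell$ for $i\geq\ell+2$ and
  for $i\leq-\ell-3$. They agree at $\ell$ consecutive indices in each of these ranges.
  Thus~\eqref{eq:shift} holds for all $i\in\Z$, and~\eqref{eq:rigid} gives $h=\id$ and $\ell\mid a$.

  Now $\bz_t$ has a second symmetry, namely
  $\bz_t(|s_{t'}|-1-2a-i)=\eta'\big(\bz_t(i)\big)$. Composing the two, we get
  $\bz_t(i+b)=\eta'\eta\big(\bz_t(i)\big)$ for all $i$, where $b=|s_{t'}|-|s_t|-2a$. Since $\bz_t$ is
  not periodic and contains all letters, $b=0$ and $\eta=\eta'$. By~\eqref{eq:short},
  $2|a|\leq\ell+1<2\ell$. Hence $a=0$, and~\eqref{eq:shift} with $i=0$ gives $c=c'$.
\end{proof}

\begin{lem}\label{lem:alltypes}
  Let $w_N$ be a prefix of $\bv$ in the final regime of Lemma~\ref{lem:rigid}, with
  $|w_N|\geq20\ell$. The $r-1$ steps after $w_N$ can be replaced by others so that $w_{N+r-1}$
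  contains an $H$-image of $B_t(w_N)$ for every $t\in T'$.
\end{lem}

\begin{proof}
  Call a type in $T'$ \emph{fresh} at time $n\geq N$ if it differs from $t_N,\dots,t_{n-1}$. We choose
  for $t_n$ a fresh type, and we take one with first component $\vartheta_n$ whenever possible. After
  $r-1$ steps every type in $T'$ has been used once. We prove by induction that every type $t$ fresh
  at time $n$ satisfies
  \[
  \text{(a) } s_t(w_n)=s_t,\qquad\text{(b) no $t$-marker occurs in $w_n$.}
  \]
  This suffices, because by (a) the word $B_{t_n}(w_N)$ is a central factor of $B_{t_n}(w_n)$, and
  $w_{n+1}$ is an $H$-image of the latter word.

  For $n=N$ both claims come from Lemma~\ref{lem:marker}. Assume them at time $n$. A factor of
  $B_{t_n}(w_n)$ of length at most $9\ell$ lies in the prefix $\eta_n(w_n)$, in the suffix $w_n$, or
  in the central factor $B_{t_n}(w_N)$. By (b) and Lemma~\ref{lem:marker}, claim (b) holds at time
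  $n+1$, and
  \begin{equation}\label{eq:unique}
    \text{the only occurrence of a $t_n$-marker in $w_{n+1}$ is the central one.}
  \end{equation}

  Suppose that (a) fails at time $n+1$ for a fresh type $t=(\eta,c)$. By Lemma~\ref{lem:growth},
  $w_{n+1}$ has an $\eta$-palindromic prefix $q$, followed by $\eta(c)$, with
  $|w_n|\leq|q|<|w_{n+1}|$.

  First let $q=w_n$. As $w_n$ contains all letters, $\eta=\vartheta_n$, and then
  $t=(\vartheta_n,c_n)$. This type was fresh at time $n$, so our rule gives $\eta_n=\vartheta_n$. Thus
  $t=t_n$, which is not fresh at time $n+1$.

  Hence $|q|>|w_n|$. The prefix $q$ does not contain the central marker of $w_{n+1}$, since its
  reflection in $q$ would contradict~\eqref{eq:unique}. As $|w_{n+1}|\leq2|w_n|+2$, we obtain
  \[
  1\leq|q|-|w_n|\leq5\ell.
  \]
  If $n>N$, reflect in $q$ the central $t_{n-1}$-marker of $w_n$. We get a $t_{n-1}$-marker shifted by
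  $|q|-|w_n|$ letters. It still lies in $w_n$, because $|w_n|\geq20\ell$. This
  contradicts~\eqref{eq:unique} for the preceding step. If $n=N$, then $q$ has period $\ell$ by
  Observation~\ref{obs:period}, applied to its prefix $w_N$ and its suffix $\eta(w_N)$. So $q$ is a
  prefix of $\bv$, and $w_N$ is followed in $q$ by $\theta(c^*)$. But our rule gives
  $t_N=(\theta,c_N)$ with $c_N\neq c^*$, and $w_N$ is followed by $\theta(c_N)$. This contradiction
  completes the induction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
  We build the directive bi-sequence in rounds $j=1,2,\dots$ In round $j$, apply
  Lemma~\ref{lem:rigid} to the part already built and put $m=20j\ell$. Stop at a word $w_N$ of the
  final regime with $|w_N|\geq m$, and make the steps from Lemma~\ref{lem:alltypes}. Then make further
  steps in which $\vartheta_n$ runs through $I$.

  By Lemma~\ref{lem:recurrent}, the language of the resulting word is closed under $G$. So, for each
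  round, it contains all the words $h\big(B_t(w_N)\big)$ with $h\in H$ and $t\in T'$. In each of them
  there are $m-|M_t|+1$ windows of length $m$ containing the central marker. By item (iii) of
  Lemma~\ref{lem:marker}, the word in such a window determines $h$, $t$ and the window. Hence
  \[
  \Cc(m)\geq\#H\,(r-1)(m-9\ell)=\kappa(G)\Big(1-\frac{9}{20j}\Big)m.
  \]
  Together with Theorem~\ref{thm:upper} this proves the statement.
\end{proof}

\section{Justin's formula and morphic words}\label{sec:justin}

\subsection{The automaton}

For $\Theta=\Rr^\infty$, Justin's formula can be written as
$w_{n+1}=w_n\,\sigma_{\delta_1}\cdots\sigma_{\delta_n}(\delta_{n+1})$, where $\sigma_a(a)=a$ and
$\sigma_a(b)=ba$ for $b\neq a$. With several antimorphisms, a step may jump over pseudopalindromic
prefixes which influence later steps. We show that a finite memory is enough to account for them.

\begin{thm}\label{thm:justin}
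  One can construct from $G$ a complete deterministic finite automaton with input alphabet
  $A\times I$ and the following data. Each state $\Sigma$ carries a finite alphabet $A_\Sigma$, equal
  to $A$ for the initial state. Each transition $e$ from $\Sigma$ to $\Sigma'$ carries a non-erasing
  morphism $\sigma_e:A_{\Sigma'}^*\to A_\Sigma^*$ and a non-empty word $z_e\in A_\Sigma^*$. If
  $e_1e_2\cdots$ is the path followed on the input
  $(\delta_1,\vartheta_1)(\delta_2,\vartheta_2)\cdots$, then
  \[
  w_{n+1}=w_n\,\sigma_{e_1}\sigma_{e_2}\cdots\sigma_{e_n}(z_{e_{n+1}})\qquad\text{for all }n\geq0.
  \]
\end{thm}

The construction uses return words to a $G$-orbit, a notion considered in~\cite{PS}. Let $w$ be a
pseudopalindrome. The words $g(w)$, $g\in G$, are the \emph{copies} of $w$; there are at most $\#H$ of
them. A \emph{$w$-word} is a word $X$ which starts and ends with a copy of $w$. Let
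$0=i_0<i_1<\dots<i_k$ be all the offsets of copies of $w$ in $X$. If $k=1$, we call $X$ a
\emph{$w$-block}. In general, let $X_j$ be the $w$-block reaching from the copy at $i_{j-1}$ to the end
of the copy at $i_j$. We regard the blocks as letters and define the \emph{code}
$[X]_w=X_1X_2\cdots X_k$. The $\varepsilon$-blocks are simply the letters of $A$.

The group $G$ acts on $w$-blocks. It acts on codes letter by letter, with antimorphisms reversing the
order. The definition gives at once the following.

\begin{obs}\label{obs:code}
  Let $X$ and $Y$ be $w$-words.
  \begin{enumerate}
  \item $[g(X)]_w=g([X]_w)$ for $g\in G$.
  \item If $X=X'w'$ and $Y=w'Y'$ for a copy $w'$ of $w$, then $[X'w'Y']_w=[X]_w[Y]_w$.
  \item If $|X|>|w|$, then $[X]_w$ determines $X$, and the occurrences of $X$ in $Y$ correspond to the
    occurrences of $[X]_w$ in $[Y]_w$.
  \end{enumerate}
\end{obs}

The finiteness of the automaton comes from the next lemma.

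\begin{lem}\label{lem:bounded}
  For every pseudopalindrome $w$ and every type $t$, the code $[B_t(w)]_w$ has length less than
  $4\,\#H$.
\end{lem}

\begin{proof}
  Let $t=(\eta,c)$, $B=B_t(w)$ and $k=|y_t(w)|\leq|w|+2$. The word $B$ has the copy $\eta(w)$ at
  offset $0$ and the copy $w$ at offset $k$. It suffices to show that no copy occurs in $B$ five
  times.

  Suppose that one copy occurs at offsets $i_1<\dots<i_5$, and let $\rho$ be the least difference
  between them. Then this copy has period $\rho$, and hence all copies do. Consecutive terms of the
  sequence $0,i_1,\dots,i_5,k$ differ by at most $k-3\rho\leq|w|-\rho$. By
  Observation~\ref{obs:period}, $B$ has period $\rho$. The suffix of $B$ of length $|B|-\rho$ is thus
  also a prefix of $B$, and so it is an $\eta$-palindrome. Since $\rho<k$, it ends with $cw$. This
  contradicts the minimality of $B$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:justin}]
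  Let $\theta\in I$ and $\theta(w)=w$. Put $\beta_t=[B_t(w)]_w$, and let $A_w$ be the set of blocks
  occurring in the words $g(\beta_t)$, where $g\in G$ and $t\in T$. Let $f_w:A_w^*\to A^*$ be the
  morphism which deletes the first $|w|$ letters of each block. The \emph{state} of $(w,\theta)$
  consists of
  \begin{itemize}
  \item the antimorphism $\theta$ and the set $J=\{\eta\in I:\eta(w)=w\}$;
  \item the alphabet $A_w$ with the action of $G$, and the words $\beta_t$, $t\in T$;
  \item the map $\lambda:A_w\to A$, where $\lambda(X)$ is the first letter of $f_w(X)$.
  \end{itemize}
  Here we forget the blocks themselves and keep only their numbers, assigned by first appearance in
  the list of the words $g(\beta_t)$, for a fixed ordering of $G\times T$. By
  Lemma~\ref{lem:bounded}, there are finitely many states. The initial state is that of
  $(\varepsilon,\vartheta_0)$. We identify its alphabet with $A$, so that $f_\varepsilon=\id$.

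  Let $(\delta,\vartheta)$ be an input symbol and $W=(w\delta)^\vartheta$. We compute the state of
  $(W,\vartheta)$ using only the state of $(w,\theta)$ and the input. First, by~\eqref{eq:step}, the
  non-empty word $z=[W]_w$ equals $\theta\big(\beta_{(\theta\vartheta\theta,\theta(\delta))}\big)$.

  Next we find $[B_t(W)]_w$ for each $t=(\eta,c)$. Consider the $\eta$-palindromic prefixes $q$ of $W$
  with $|w|\leq|q|<|W|$ which are followed by $\eta(c)$. They are $w$-words. Through $z'=[q]_w$ they
  correspond to the factorizations $z=z'z''$ with these two properties:
  \begin{itemize}
  \item $z''$ is non-empty, and $\lambda$ maps its first letter to $\eta(c)$;
  \item either $z'$ is non-empty and $\eta(z')=z'$, or $z'$ is empty and $\eta\in J$.
  \end{itemize}
  If such a factorization exists, take the one with the longest $z'$. By Lemma~\ref{lem:growth} and
  Observation~\ref{obs:code},
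  \[
  [B_t(W)]_w=\begin{cases}
    \eta(z'')\,z & \text{if such a factorization exists,}\\
    \eta(z)\,\beta_t\,z & \text{otherwise.}
  \end{cases}
  \]

  The copies of $W$ in $g\big(B_t(W)\big)$ correspond to the occurrences of $G$-images of $z$ in
  $g\big([B_t(W)]_w\big)$. So we can list the successive $W$-blocks $X$ of $g\big(B_t(W)\big)$, each
  represented by its code $[X]_w\in A_w^*$. Two blocks are equal if and only if their codes are. This
  gives $A_W$, the action of $G$ on it, and the words $[B_t(W)]_W$. Further, $\eta(W)=W$ if and only
  if $\eta(z)=z$. For $X\in A_W$, let $\sigma(X)$ be the non-empty word obtained from $[X]_w$ by
  deleting its first $|z|$ letters. Then
  \begin{equation}\label{eq:transition}
    f_W=f_w\sigma\qquad\text{and}\qquad W=w\,f_w(z).
  \end{equation}
  In particular, the first letter of $f_W(X)$ is the image under $\lambda$ of the first letter of
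  $\sigma(X)$. The new state is now fully computed.

  We label this transition $e$ by $\sigma_e=\sigma$ and $z_e=z$. The states reachable from the initial
  one are found by repeating the computation, and the formula of the theorem follows
  from~\eqref{eq:transition} by induction.
\end{proof}

The automaton also decides periodicity. For two and three letters, explicit criteria are given
in~\cite{DFp}.

\begin{prop}\label{p:periodic}
  The word $\bu(\Delta,\Theta)$ is periodic if and only if, for all large $n$, the morphism
  $\sigma_{e_n}$ maps the first letter of $z_{e_{n+1}}$ to a single letter.
\end{prop}

\begin{proof}
  Let $a_n$ be the least positive offset of a copy of $w_n$ in $\bu$. The first letter $X$ of
  $z_{e_{n+1}}$ stands for the prefix of $\bu$ of length $a_n+|w_n|$. The length of $\sigma_{e_n}(X)$
  is the number of offsets smaller than $a_n$ at which a copy of $w_{n-1}$ occurs. Hence
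  $a_n\geq a_{n-1}$, with equality if and only if $|\sigma_{e_n}(X)|=1$. The condition thus says that
  $(a_n)$ is bounded. This holds if $\bu$ is periodic. Conversely, if $(a_n)$ is bounded, there are
  $a\geq1$ and $h\in H$ such that deleting the first $a$ letters of $\bu$ gives $h(\bu)$. As $h$ has
  finite order, $\bu$ is periodic.
\end{proof}

\subsection{Morphic words}

\begin{thm}\label{thm:morphic}
  For a generalized pseudostandard word $\bu$ on any alphabet, the following are equivalent:
  \begin{enumerate}
  \item $\bu$ is morphic;
  \item $\bu$ is primitive morphic;
  \item $\bu$ has an eventually periodic directive bi-sequence.
  \end{enumerate}
\end{thm}

We use the finiteness of the set of derived words much as Harju, Vesti and Zamboni~\cite{HVZ} do for
rich words.

\begin{proof}
  Items (i) and (ii) are equivalent by Lemma~\ref{lem:recurrent} and Proposition~\ref{p:durand}. Fix a
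  directive bi-sequence of $\bu$, and let $\bu^{(n)}=\lim_{N}[w_N]_{w_n}$ be the code of $\bu$ with
  respect to $w_n$. The definition of the transitions and Observation~\ref{obs:code} give
  $[w_N]_{w_n}=z_{e_{n+1}}\sigma_{e_{n+1}}\big([w_N]_{w_{n+1}}\big)$ for $N>n$. Therefore
  \[
  \bu^{(n)}=z_{e_{n+1}}\ \sigma_{e_{n+1}}(z_{e_{n+2}})\ \sigma_{e_{n+1}}\sigma_{e_{n+2}}(z_{e_{n+3}})
  \cdots,\qquad \bu=w_nf_{w_n}(\bu^{(n)}).
  \]
  For $1\leq k<k'$, let $Z$ be the product of the first $k'-k$ terms of this expression for
  $\bu^{(k)}$, and let $\sigma=\sigma_{e_{k+1}}\cdots\sigma_{e_{k'}}$. Then
  \begin{equation}\label{eq:loop}
    \bu^{(k)}=Z\,\sigma(\bu^{(k')}).
  \end{equation}
  Suppose that the states after $k$ and after $k'$ steps are equal. The bi-sequence which keeps the
  first $k$ terms and then repeats the terms $k+1,\dots,k'$ forever generates the word
  \begin{equation}\label{eq:pumped}
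    w_k\,f_{w_k}\big(Z\,\sigma(Z)\,\sigma^2(Z)\cdots\big).
  \end{equation}

  Assume (iii). The path in the automaton is eventually periodic, so $\bu$ has the
  form~\eqref{eq:pumped}. Add a new letter $\diamond$, and put $\sigma(\diamond)=\diamond Z$ and
  $f_{w_k}(\diamond)=w_k$. Then $\bu$ is the image of $\lim_n\sigma^n(\diamond)$, and (i) holds.

  Assume (i). We claim that there are only finitely many distinct words $\bu^{(n)}$. We have
  $\bu^{(n)}=\tau_n(\boldsymbol{d}_n)$, where $\boldsymbol{d}_n$ is the derived word of $\bu$ with
  respect to $w_n$, and $\tau_n$ maps the number of a complete return word $X$ to $[X]_{w_n}$. There
  are finitely many words $\boldsymbol{d}_n$ by Proposition~\ref{p:durand}, and finitely many
  alphabets $A_\Sigma$. So it suffices to bound the length of $[X]_{w_n}$. If $\bu$ has period $\rho$,
  this length is at most $|X|-|w_n|\leq\rho$. If $\bu$ is aperiodic, then $|X|-|w_n|\leq K|w_n|$, and
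  occurrences of any one copy of $w_n$ are at least $|w_n|/K$ apart. The length is then at most
  $(K^2+1)\#H$. This proves the claim.

  Choose $k<k'$ with equal states and with $\bu^{(k)}=\bu^{(k')}$. By~\eqref{eq:loop},
  $\bu^{(k)}=Z\sigma(Z)\sigma^2(Z)\cdots$. Hence $\bu$ is the word~\eqref{eq:pumped}, and (iii) holds.
\end{proof}

\section{Binary fixed points of morphisms}\label{sec:fixed}

In this section $A=\{0,1\}$ and $I=\{\Rr,\Er\}$. We write $\overline{x}=\Er\Rr(x)$ for the word $x$
with the letters exchanged. The group $G$ is abelian, so $\eta_n=\vartheta_{n+1}$. A standard Sturmian
word is fixed by a primitive morphism if and only if its directive sequence is purely periodic,
see~\cite{DJP,DV}. The remaining aperiodic words are described by the following theorem.

\begin{thm}\label{thm:fixed}
  Let $\bu$ be an aperiodic binary generalized pseudostandard word which starts with $0$ and is not
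  standard Sturmian. Then $\bu$ is fixed by a primitive morphism if and only if
  \[
  \bu=\bu(01^\infty,\Theta),\qquad\text{where $\Theta$ is purely periodic and starts with
  $\Rr\Er\Rr$.}
  \]
  If $K$ is a period of such $\Theta$, then $p=w_{K+1}$ is a palindrome and $\bu$ is fixed by
  $0\mapsto p$, $1\mapsto\overline{p}$.
\end{thm}

We quote two results. A directive bi-sequence is \emph{normalized} if the sequence $(w_n)$ contains all
palindromic and all antipalindromic prefixes of the word. Clearly, a word has at most one normalized
bi-sequence.

\begin{prop}[\cite{BPTV}]\label{p:normal}
  Every binary generalized pseudostandard word has a normalized directive bi-sequence. A bi-sequence
  is normalized if it has no prefix $(a\overline{a},\Rr\Rr)$, $(a^i,\Rr^{i-1}\Er)$ or
  $(a^i\overline{a}\,\overline{a},\Rr^i\Er\Er)$, and no factor
  $(ab\overline{b},\vartheta\vartheta'\vartheta')$, where $a,b\in A$, $i\geq1$ and
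  $\vartheta\neq\vartheta'$.
\end{prop}

The next statement combines the two main theorems of~\cite{AMP} with the description of palindromic
fixed points in class $\Aj$ given there.

\begin{prop}[\cite{AMP}]\label{p:amp}
  Let a primitive binary morphism $\varphi$ have an aperiodic fixed point with infinitely many
  palindromes and infinitely many antipalindromes. Then $\psi=\varphi$ or $\psi=\varphi^2$ has the form
  \[
  \psi(0)=(p\overline{p})^kp,\qquad\psi(1)=(\overline{p}p)^l\,\overline{p},
  \]
  where $p$ is a non-empty palindrome, and either $k=l=0$ (class $\Aj$) or $p\in\{01,10\}^*$ (class
  $\Ad$).
\end{prop}

The proof of Theorem~\ref{thm:fixed} is divided into three lemmas. The first one deals with words in
which only one antimorphism survives.

\begin{lem}\label{lem:sturmian}
  If $\Theta$ is eventually constant and $\bu=\bu(\Delta,\Theta)$ is an aperiodic fixed point of a
  primitive morphism, then $\bu$ is standard Sturmian.
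\end{lem}

\begin{proof}
  Let $\vartheta_n=\theta$ for $n\geq k$, and define a morphism $f$ by $f(a)=y_{(\theta,a)}(w_k)$. Let
  $w'_j$ be the words produced by the bi-sequence $(c_kc_{k+1}\cdots,\Rr^\infty)$, and let $\bu'$ be
  their limit. Lemma~\ref{lem:steady}, applied to both constructions, gives $w_{k+j}=f(w'_j)w_k$. Thus
  $\bu=f(\bu')$. So $\bu'$ is aperiodic, hence Sturmian, and $c_n$ takes both values infinitely often.
  Since $c_nw_n=\theta(w_n\delta_{n+1})\in\Lc(\bu)$ for $n\geq k$, all prefixes of $\bu$ are left
  special.

  Suppose that $\bu$ is not Sturmian. Being aperiodic, it then has two distinct right special factors
  $x,x'$ of the same length. With the notation of Proposition~\ref{p:binary}, put
  $\Phi(x)=\varphi_R(x)q$. The equality $\Phi(xa)=\Phi(x)\varphi_L(a)$ shows that $\Phi$ preserves
  right special factors. As $\varphi_R(0)$ and $\varphi_R(1)$ end with different letters, $\Phi$ also
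  preserves the property that neither of two words is a suffix of the other. Suffixes of $\Phi^j(x)$
  and $\Phi^j(x')$ therefore give arbitrarily long pairs of distinct right special factors of equal
  length. This contradicts item (i) of Proposition~\ref{p:binary}.
\end{proof}

\begin{lem}\label{lem:blocks}
  Let $\bu$ be an aperiodic binary generalized pseudostandard word starting with $0$. Suppose that,
  for arbitrarily long palindromes $P$, the word $\bu$ is a concatenation of the words $P$ and
  $\overline{P}$. Then the normalized bi-sequence of $\bu$ has $\Delta=01^\infty$, and $\Theta$ starts
  with $\Rr\Er\Rr$.
\end{lem}

\begin{proof}
  Let $S$ map a word to the sequence of sums modulo $2$ of its adjacent letters. A non-empty word $w$
  is a pseudopalindrome if and only if $S(w)$ is a palindrome. So the words $\pi_n=S(w_n)$, $n\geq1$,
  are all the palindromic prefixes of the aperiodic word $\bv=S(\bu)$. The word $\pi_n$ occurs in
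  $\bv$ at offset $j_n=|\pi_{n+1}|-|\pi_n|$, and $1\leq j_n\leq|\pi_n|+3$.

  The word $\bv$ is a concatenation of the words $Q0$ and $Q1$, where $Q=S(P)$ is a palindrome. Let
  $Qa$ be a prefix of $\bv$, with $a\in A$, and let $Q'a$ be its primitive root. Then $Q'$ is a prefix
  and a suffix of $Q$, hence a palindrome, and $\bv$ is a concatenation of the words $Q'0$ and $Q'1$.
  Since $\bv$ is aperiodic, $|Q'|$ tends to infinity with $|P|$. Replacing $Q$ by $Q'$, we may assume
  that $Qa$ is primitive, that $Q$ is as long as we wish, and that $Q$ does not have period $2$. An
  occurrence of $Q$ in $(Qa)^\infty$ is followed by $a$, as one sees by counting letters. By
  primitivity,
  \begin{equation}\label{eq:sync}
    \text{$Q$ occurs in $(Qa)^\infty$ only at offsets divisible by $|Q|+1$.}
  \end{equation}

  The word $\bv$ has a prefix $(Qa)^iQ\,\overline{a}\,Q$ with $i\geq1$. We show that $j_n=|\pi_n|+1$
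  both for $\pi_n=Q$ and for $\pi_n=(Qa)^iQ$. In the first case $QaQ$ is a palindromic prefix, so
  $j_n\leq|Q|+1$, and~\eqref{eq:sync} gives equality. In the second case:
  \begin{itemize}
  \item $j_n\leq|Q|$ contradicts~\eqref{eq:sync};
  \item if $|Q|<j_n\leq|\pi_n|$, then $\overline{a}Q$ is a factor of $\pi_n$, which also
    contradicts~\eqref{eq:sync};
  \item if $j_n\geq|\pi_n|+2$, then $Q$ occurs at the offsets $|\pi_n|+1$ and $j_n$, which differ by
    $1$ or $2$, and so $Q$ has period $2$.
  \end{itemize}

  In both cases we obtain $|w_{n+1}|=2|w_n|$. The central letter of $\pi_{n+1}$ is $a$ in the first
  case and $\overline{a}$ in the second, so one of the two steps uses $\Rr$ and the other uses $\Er$.
  Thus for each $\eta\in\{\Rr,\Er\}$ there are arbitrarily large $n$ with $\eta_n=\eta$ and,
  by~\eqref{eq:length}, with $|s_{t_n}(w_n)|=2$. Then $s_{t_n}(w_n)=c_n0$ and $c_n=\eta(0)$. If a
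  non-empty $\eta$-palindromic prefix $q$ of $\bu$ were followed by $0$, then $c_nq0$ would be a
  longer $\eta$-palindromic prefix of $c_nw_n$ for large $n$ of this kind. Hence every non-empty
  pseudopalindromic prefix is followed by $1$, that is, $\Delta=01^\infty$.

  Finally, $w_1=0$ and $w_2=01$, and both closures of $011$ start with $0110$. So $w_3=0110$, and
  $\Theta$ starts with $\Rr\Er\Rr$.
\end{proof}

\begin{lem}\label{lem:family}
  Let $\Delta=01^\infty$, and let $\Theta$ start with $\Rr\Er\Rr$. Then $(\Delta,\Theta)$ is
  normalized. Let $K\geq2$ and $n\geq1$ be such that $\vartheta_{K+i}=\vartheta_i$ for
  $1\leq i\leq n$, and put $\psi(0)=w_{K+1}$, $\psi(1)=\overline{w_{K+1}}$. Then
  $w_{K+i}=\psi(w_i)$ for $1\leq i\leq n$.
\end{lem}

\begin{proof}
  The bi-sequence is normalized by Proposition~\ref{p:normal}. So the pseudopalindromic prefixes
  followed by $1$ are the words $w_i$, $i\geq1$, and the only one followed by $0$ is $\varepsilon$.
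  For $i\geq1$, the letter $\eta_i(c_i)=\vartheta_{i+1}\vartheta_i(1)$ equals $1$ if
  $\vartheta_{i+1}=\vartheta_i$, and $0$ otherwise. By Lemma~\ref{lem:growth} and~\eqref{eq:step},
  \begin{equation}\label{eq:recursion}
    w_{i+1}=\begin{cases}
      w_i\,\overline{w_i} & \text{if }\vartheta_{i+1}\neq\vartheta_i,\\
      w_i\,(w_j^{-1}w_i) & \text{if }\vartheta_{i+1}=\vartheta_i,
    \end{cases}
  \end{equation}
  where $j$ is the largest index with $1\leq j<i$ and $\vartheta_j=\vartheta_i$. This index exists in
  the second case, because $\Theta$ starts with $\Rr\Er\Rr$.

  We have $w_{K+1}=\psi(w_1)$. For $1\leq i<n$, the same case of~\eqref{eq:recursion} applies to $i$
  and to $K+i$, with $j$ replaced by $K+j$. Since $\psi$ commutes with the exchange of letters, the
  statement follows by induction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fixed}]
  Let $\Theta$ start with $\Rr\Er\Rr$ and have period $K$. Then $K\geq2$, and $p=w_{K+1}$ is a
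  palindrome containing both letters. By Lemma~\ref{lem:family}, the primitive morphism $0\mapsto p$,
  $1\mapsto\overline{p}$ fixes $\bu(01^\infty,\Theta)$.

  Conversely, let $\bu$ be fixed by a primitive morphism, and let $(\Delta,\Theta)$ be its normalized
  bi-sequence. By Lemma~\ref{lem:sturmian}, both $\Rr$ and $\Er$ occur in $\Theta$ infinitely often.
  So $\bu$ is fixed by a primitive morphism $\psi$ as in Proposition~\ref{p:amp}. This morphism maps
  palindromes to palindromes. If $k=l=0$, it commutes with the exchange of letters. Otherwise it does
  so on the set $\{01,10\}^*$, which contains $p$ and is mapped into itself. In both cases
  $P=\psi^j(p)$ is a palindrome, and $\bu=\psi^{j+1}(\bu)$ is a concatenation of the words $P$ and
  $\overline{P}$. By Lemma~\ref{lem:blocks}, $\Delta=01^\infty$ and $\Theta$ starts with $\Rr\Er\Rr$.

  The word $\psi(01)=(p\overline{p})^{k+l+1}$ is a prefix of $\bu$. The antipalindromic prefix
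  $p\overline{p}$ must be followed by $1$, while $p$ starts with $0$. Hence $k=l=0$. Moreover, $p$ is
  a palindromic prefix with $|p|>1$, so $p=w_{K+1}$ for some $K\geq2$, and
  $\vartheta_{K+1}=\Rr=\vartheta_1$.

  Suppose that $K$ is not a period of $\Theta$, and let $n\geq2$ be the least index with
  $\vartheta_{K+n}\neq\vartheta_n$. Let $\Theta'$ be obtained from $\Theta$ by changing the term
  $\vartheta_{K+n}$, and let $w'_i$ be the words produced by $(01^\infty,\Theta')$. By
  Lemma~\ref{lem:family}, this bi-sequence is normalized too, and $w'_{K+n}=\psi(w_n)$ is a prefix of
  $\bu$. One of the prefixes $w_{K+n}$, $w'_{K+n}$ is a palindrome and the other is an antipalindrome,
  so their lengths differ. Both are longer than $w_{K+n-1}=w'_{K+n-1}$. The shorter one is therefore
  skipped by one of the two normalized bi-sequences, a contradiction.
\end{proof}

\begin{ex}
  Every word $\bu(01^\infty,\Theta)$ with $\Theta$ as in Theorem~\ref{thm:fixed} is aperiodic. Indeed,
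  $c_n=\vartheta_n(1)$ takes both values infinitely often, so all its prefixes are left special. It is
  not Sturmian, since it contains $0110$ and $1001$. Different sequences $\Theta$ give different
  words, because the bi-sequences are normalized. By~\cite{DV}, the morphism $\varphi_k$
  from~\eqref{eq:phik} corresponds to $\Theta=\Rr(\Er\Rr^k)^\infty$. Every other choice of $\Theta$ is
  thus a counterexample to the conjecture of~\cite{DV}. For $\Theta=(\Rr\Er\Rr\Er\Er)^\infty$,
  formula~\eqref{eq:recursion} gives $w_5=01101001101001$, and the word is fixed by the morphism
  \[
  0\mapsto 0110100110100110010110010110,\qquad 1\mapsto 1001011001011001101001101001
  \]
  from $\Aj\cap\Pc$.
\end{ex}

\section{Summary and comments}

Linear complexity, Justin's formula, and the link between morphisms and periodic directive sequences
all survive when the antimorphism is allowed to vary. The constant $d-1$ of episturmian words is
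replaced by $\#H\,(d\,\#I-1)$, and the morphisms are selected by a finite automaton. For two letters,
Theorem~\ref{thm:fixed} answers the question from~\cite{AMP}: there are infinitely many further fixed
points obtained by closure, and each of them is fixed by a uniform morphism from $\Aj\cap\Pc$.

The following questions are not settled here.
\begin{enumerate}
\item
  Theorem~\ref{thm:morphic} describes the letter-to-letter images of fixed points of primitive
  morphisms. For three or more letters, the problem of~\cite{DV} to describe the fixed points
  themselves remains. An eventually periodic bi-sequence is necessary, but Theorem~\ref{thm:fixed}
  shows that it is not sufficient even for two letters.
\item
  The word constructed for Theorem~\ref{thm:lower} is shown to approach the bound only along a sparse
  sequence of lengths. How large can $\liminf_{m\to\infty}\Cc(m)/m$ be?
\item
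  Lemma~\ref{lem:bounded} gives a very large bound on the number of states in
  Theorem~\ref{thm:justin}. A small explicit automaton would turn Proposition~\ref{p:periodic} into a
  criterion as concrete as those of~\cite{DFp}.
\end{enumerate}

\begin{thebibliography}{99}

\bibitem{AMP}
P.~Ambro\v z, Z.~Mas\'akov\'a, E.~Pelantov\'a, Morphisms generating antipalindromic words,
\emph{European J. Combin.} 89 (2020), 103160; arXiv:1906.06174.

\bibitem{BPTV}
A.~Blondin Mass\'e, G.~Paquin, H.~Tremblay, L.~Vuillon, On generalized pseudostandard words over
binary alphabets, \emph{J. Integer Seq.} 16 (2013), Article 13.2.11.

\bibitem{BLLZ}
M.~Bucci, A.~de Luca, A.~De Luca, L.~Q.~Zamboni, On some problems related to palindrome closure,
\emph{RAIRO Theor. Inform. Appl.} 42 (2008), 679--700.

\bibitem{Cassaigne}
J.~Cassaigne, Sequences with grouped factors, in \emph{Developments in Language Theory III},
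Aristotle University of Thessaloniki, 1998, 211--222.

\bibitem{dL}
A.~de Luca, Sturmian words: structure, combinatorics, and their arithmetics,
\emph{Theoret. Comput. Sci.} 183 (1997), 45--82.

\bibitem{dLDL}
A.~de Luca, A.~De Luca, Pseudopalindrome closure operators in free monoids,
\emph{Theoret. Comput. Sci.} 362 (2006), 282--300.

\bibitem{DJP}
X.~Droubay, J.~Justin, G.~Pirillo, Episturmian words and some constructions of de Luca and Rauzy,
\emph{Theoret. Comput. Sci.} 255 (2001), 539--553.

\bibitem{Du98}
F.~Durand, A characterization of substitutive sequences using return words,
\emph{Discrete Math.} 179 (1998), 89--101.

\bibitem{Du13}
F.~Durand, Decidability of uniform recurrence of morphic sequences,
\emph{Internat. J. Found. Comput. Sci.} 24 (2013), 123--146.

\bibitem{DHS}
F.~Durand, B.~Host, C.~Skau, Substitutional dynamical systems, Bratteli diagrams and dimension groups,
\emph{Ergodic Theory Dynam. Systems} 19 (1999), 953--993.

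\bibitem{DFp}
L.~Dvo\v r\'akov\'a, J.~Florian, On periodicity of generalized pseudostandard words,
\emph{Electron. J. Combin.} 23 (2016); arXiv:1508.02020.

\bibitem{DFc}
L.~Dvo\v r\'akov\'a, J.~Florian, A new estimate on complexity of binary generalized pseudostandard
words, \emph{Integers} 17 (2017); arXiv:1611.05482.

\bibitem{DV}
L.~Dvo\v r\'akov\'a, T.~Velk\'a, Fixed points of morphisms among binary generalized pseudostandard
words, \emph{Integers} 18 (2018); arXiv:1701.04472.

\bibitem{FVD}
J.~Florian, T.~Vesel\'a, L.~Dvo\v r\'akov\'a, Normalization of ternary generalized pseudostandard
words, arXiv:1807.07248.

\bibitem{HVZ}
T.~Harju, J.~Vesti, L.~Q.~Zamboni, On a question of Hof, Knill and Simon on palindromic substitutive
systems, \emph{Monatsh. Math.} 179 (2016), 379--388.

\bibitem{HKS}
A.~Hof, O.~Knill, B.~Simon, Singular continuous spectrum for palindromic Schr\"odinger operators,
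\emph{Comm. Math. Phys.} 174 (1995), 149--159.

\bibitem{JPS}
T.~Jajcayov\'a, E.~Pelantov\'a, \v S.~Starosta, Palindromic closures using multiple antimorphisms,
\emph{Theoret. Comput. Sci.} 533 (2014), 37--45.

\bibitem{Justin}
J.~Justin, Episturmian morphisms and a Galois theorem on continued fractions,
\emph{RAIRO Theor. Inform. Appl.} 39 (2005), 207--215.

\bibitem{LP}
S.~Labb\'e, E.~Pelantov\'a, Palindromic sequences generated from marked morphisms,
\emph{European J. Combin.} 51 (2016), 200--214.

\bibitem{Lothaire}
M.~Lothaire, \emph{Algebraic Combinatorics on Words}, Cambridge University Press, 2002.

\bibitem{PS}
E.~Pelantov\'a, \v S.~Starosta, Palindromic richness for languages invariant under more symmetries,
\emph{Theoret. Comput. Sci.} 518 (2014), 42--63.

\end{thebibliography}

\end{document}
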